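# Navigating trees in k hops with one tree contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahalon, Le, Milenković and Solomon proved that every $n$-point tree metric has a 1-spanner with $O(n\alpha_k(n))$ edges in which a $k$-hop shortest path can be reported in $O(k)$ time, after $O(n\alpha_k(n))$ preprocessing. We give a short proof that constructs both the spanner and the data structure from scratch. The usual double recursion is replaced by one tree contraction, which does not depend on $k$, and a table of $O(\log n)$ integers. As a by-product, a single data structure, built in $O(n)$ time, serves every $k$.

## 1. Introduction

Let $T$ be a tree and $G$ a graph on its vertices. A $u$–$v$ path in $G$ is *monotone* if its vertices form a subsequence of the $u$–$v$ path in $T$. If $T$ is weighted and each edge $xy$ of $G$ has weight $d_T(x,y)$, then a monotone $u$–$v$ path has weight exactly $d_T(u,v)$. So $G$ is a 1-spanner of hop-diameter at most $k$ if every pair has a monotone path with at most $k$ edges.

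We use the standard inverse Ackermann functions $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$, $\alpha_4(n)=\log^*n$, and so on. They are defined in Section 2.

**Theorem 1.** *For every tree $T$ with $n\ge3$ vertices there are graphs $G_2,G_3,\dots$ on $V(T)$, and a data structure built deterministically in $O(n)$ time, such that for every $k\ge2$:*

1. *$G_k$ has $O(n\alpha_k(n))$ edges and can be listed in $O(n\alpha_k(n))$ time;*
2. *given $u$, $v$ and $k$, the data structure returns in $O(k)$ time a monotone $u$–$v$ path in $G_k$ with at most $k$ edges.*

*All implied constants are absolute.*

### Previous results

The tradeoff between hops and edges goes back to Yao [Yao82], Chazelle [Cha87], Alon and Schieber [AS87], and Bodlaender, Tel and Santoro [BTS94]; see also [Tho97, NS07]. For fixed $k$, $\Omega(n\alpha_k(n))$ edges are necessary even for a path [AS87].

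Alon and Schieber navigate trees with $O(n\alpha_k(n))$ edges and $2k$ hops. Solomon [Sol13] built a $k$-hop spanner with $O(n\alpha_k(n))$ edges in $O(n\alpha_k(n))$ time, uniformly in $k$. The main theorem of Kahalon, Le, Milenković and Solomon [KLMS22, Theorem 1.1] adds $O(k)$-time navigation, using $O(n\alpha_k(n))$ preprocessing time and space.

I know of no simpler proof of that full result. Streamlined versions of the classical recursion have been used for hopsets [GKV19], lightness [BM25] and treewidth [LMST26]. A recent application [LLPSW26] quotes a weaker tradeoff and treats path reporting as implicit in earlier work.

### What is new

The known proof removes a separator, recurses on the components with hop bound $k$, and recurses on the separator with hop bound $k-2$. Much of its work goes into controlling this recursion:

- A constant-factor loss in the separator size would compound exponentially in $k$. It is avoided by introducing Steiner vertices and a pruning procedure.
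- A further factor of $k$ is removed by introducing and analysing a modified function $\alpha'_k$.
- Navigation stores a linked family of recursion trees, and a contracted tree for each splitting call with $k\ge3$.

None of this is needed here. We contract $T$ once, in $O(\log n)$ rounds. We then arrange the *round numbers* in a small tree $S$ of depth at most $\lceil k/2\rceil$. Each edge of $S$ contributes one batch of spanner edges, and a query follows one path in $S$. The size bound is a geometric series. The only outside tools are constant-time lowest common ancestor and level ancestor queries, which [KLMS22] also use.

Theorem 1 gives every bound of [KLMS22, Theorem 1.1], reproves Solomon's bound, and reduces the size and construction time of the data structure to $O(n)$. The statement in [KLMS22] names Solomon's particular graph, whereas $G_k$ is a new graph with the same guarantees. The appendix covers that particular graph too, by condensing their query. Nothing else depends on the appendix.

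**Credit for ideas.** The degree reduction and Lemma 2 are standard tree contraction [MR85, Fre85]. Grouping levels by Ackermann's function recalls Tarjan's analysis of union–find [Tar75]. Yang [Yan21] recurses on the levels of one Borůvka tree to answer path-minimum queries. Locating a query by a lowest common ancestor in a decomposition is done in [KLMS22].

## 2. Conventions

We work on a word RAM. After linear preprocessing, a rooted tree supports two queries in constant time: the lowest common ancestor (LCA) of two nodes [BF00], and the ancestor of a node at a given depth [BF04]. Depths and one LCA query give the distance between two nodes. Edge weights of $G_k$ are obtained in the same way, so we ignore weights from now on.

**Ackermann functions.** Fix $k\ge2$ and put $h=\lfloor k/2\rfloor$. For even $k$, let $a_0(x)=2x$ and $c=1$. For odd $k$, let $a_0(x)=x^2$ and $c=2$. Writing $f^{(s)}$ for the $s$-fold iterate of $f$, define

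$$a_t(s)=a_{t-1}^{(s)}(c)\quad(t\ge1),\qquad \alpha_k(n)=\min\{s\ge0: a_h(s)\ge n\}.$$

This is the definition in [Sol13, KLMS22]. By induction on $t$, we have $a_t(x)\ge2x$ for $x\ge c$, and $a_{t+1}$ at least doubles at each step. In particular, every $a_t$ is increasing.

**Reduction to degree three.** For $n\le8$ take the complete graph, so assume $n\ge9$. Replace each vertex of degree $d$ by a path of $d$ copies, each taking one of its edges. Identifying the copies again maps monotone paths to monotone paths, and adds no edges or hops. We may therefore assume that $T$ has maximum degree at most three and that its vertex set $V$ has size at most $2n$.

## 3. Contracting the tree

We will choose sets

$$V=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_L\supsetneq V_{L+1}=\emptyset .$$

The *$i$-clusters* are the singletons $\{x\}$ with $x\in V_i$, together with the components of $T-V_i$, which we call *gaps*. They partition $V$ into subtrees. Write $C_i(x)$ for the $i$-cluster containing $x$.

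The *gates* of a gap are its neighbours in $T$, which all lie in $V_i$. The only gate of a cluster $\{x\}$ with $x\in V_i$ is $x$ itself.

The *cluster tree* $K$ has one node at level $i$ for each $i$-cluster. The parent of this node is the $(i+1)$-cluster containing it. Thus the leaves of $K$ are the vertices of $T$, and its root is $V$.

**Lemma 2.** *In $O(n)$ time we can compute sets $V_i$, the tree $K$ and all gates, such that for $0\le i\le L$:*

- *(a) $|V_i|\le 2n(3/4)^i$;*
- *(b) every $i$-cluster has one or two gates;*
- *(c) every $(i+1)$-cluster is a union of at most four $i$-clusters and contains at most one vertex of $V_i$.*

*Proof.* Parts (a) and (b) hold for $i=0$. Suppose they hold for a nonempty $V_i$. Contract each gap into one of its gates, obtaining a tree $T_i$ on $V_i$. At least half the vertices of any tree have degree at most two. Two-colouring $T_i$ therefore gives an independent set $I$ of at least $|V_i|/4$ such vertices. Put $V_{i+1}=V_i\setminus I$, which preserves (a).

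For $x\in I$, take the union of $\{x\}$ and the at most three gaps adjacent to $x$. This set is connected. Its neighbours in $T$ are the at most two neighbours of $x$ in $T_i$, and these lie in $V_{i+1}$ because $I$ is independent. So the union is an $(i+1)$-cluster with at most two gates. All other clusters keep their vertices and gates. This proves (c), and also (b) for $i+1$ unless $V_{i+1}$ is empty, in which case we stop.

For the running time, maintain the adjacency tree of the $i$-clusters. It has at most $4|V_i|$ nodes, since every gap has a gate and every vertex is adjacent to at most three gaps. A round takes $O(|V_i|)$ time on this tree, and $\sum_i|V_i|\le8n$. ∎

Preprocess $T$ and $K$ for ancestor queries. Then $C_i(x)$ and its gates can be found in constant time. Nothing so far depends on $k$.

Put $\varphi(i)=2^{\lceil i/8\rceil}$. Since $\varphi(i)^2\le4\cdot2^{i/4}$ and $\frac34\cdot2^{1/4}<0.9$, part (a) gives

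$$|V_i|\,\varphi(i)^2\le 8n\cdot0.9^{\,i}. \tag{1}$$

## 4. A tree on the levels

Grow a rooted tree depth-first, numbering its nodes $0,1,2,\dots$ in preorder. The number of children of node $i$ is

$$\begin{cases}\infty&\text{if } i=0,\\ 8\varphi(i)&\text{if } 0<\operatorname{depth}(i)<h,\\ \lceil i/8\rceil&\text{if } \operatorname{depth}(i)=h\text{ and $k$ is odd},\\ 0&\text{otherwise.}\end{cases}$$

Let $S$ be the subtree on the nodes $0,\dots,L$. Its parents and depths are computed in $O(L)=O(\log n)$ time, by stopping the process at node $L$.

For $k=2$, the tree $S$ is a star. For $k=3$, the children of the root are $1,3,5,7,9,12,\dots$, which grow geometrically. For $k=4$, they are $1,18,83,16468,\dots$, which grow like a tower.

**Lemma 3.** *The root of $S$ has at most $8\alpha_k(n)$ children.*

*Proof.* Let $0\le t<h$, and suppose a node of depth $h-t$ receives the number $i\ge1$. Let $f_t(i)>i$ be the first number still unused when its subtree is complete. Then $f_0(i)=i+1$ for even $k$, and $f_0(i)=i+1+\lceil i/8\rceil$ for odd $k$. For $t\ge1$,

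$$f_t(i)=f_{t-1}^{(8\varphi(i))}(i+1).$$

We claim that

$$\varphi\big(f_t^{(8)}(i)\big)\ge a_t(\varphi(i))\qquad\text{for all } i\ge1. \tag{2}$$

For even $k$, eight applications of $f_0$ add $8$, which doubles $\varphi$. For odd $k$ they add at least $8\lceil i/8\rceil$, which at least squares $\varphi$. So (2) holds for $t=0$.

Suppose (2) holds for $t-1$. Applying it $s$ times, and using $\varphi(j)\ge2\ge c$ for $j\ge1$, gives

$$\varphi\big(f_{t-1}^{(8s)}(j)\big)\ \ge\ a_{t-1}^{(s)}(\varphi(j))\ \ge\ a_t(s)\qquad(j\ge1,\ s\ge0). \tag{3}$$

If $t<h$, take $j=i+1$ and $s=\varphi(i)$. This gives $\varphi(f_t(i))\ge a_t(\varphi(i))$, which implies (2) for $t$.

Finally, apply (3) with $t=h$, $j=1$ and $s=\alpha_k(n)$. In the infinite tree, the $(8s+1)$-th child of the root is $q=f_{h-1}^{(8s)}(1)$, so $\varphi(q)\ge n$. But (1) gives $\varphi(i)^2\le8n<n^2$ for every $i\le L$. Hence $q>L$. ∎

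## 5. The spanner

Each non-root node $j$ of $S$, with parent $i$, contributes a set of edges to $G_k$, called *batch $j$*.

- **(A)** If $\operatorname{depth}(j)\le h$, join every $x\in V_i$ to the gates of $C_j(x)$.
- **(B)** If $\operatorname{depth}(j)=h+1$, join every two vertices of $V_i$ that lie in the same $(j+1)$-cluster.

Loops and duplicate edges are discarded. Case (B) occurs only for odd $k$.

**Proof of Theorem 1(1).** Count the edges according to the parent $i$.

*The root.* By Lemmas 2(b) and 3, its children contribute at most $8\alpha_k(n)\cdot2|V|\le32n\alpha_k(n)$ edges.

*A node $i$ with $0<\operatorname{depth}(i)<h$.* Its children contribute at most $8\varphi(i)\cdot2|V_i|\le8|V_i|\varphi(i)^2$ edges.

*A node $i$ of depth $h$.* Its children, if any, are leaves, so they satisfy $i<j\le i+\lceil i/8\rceil$. By Lemma 2(c), a $(j+1)$-cluster is a union of at most $4^{j-i}$ clusters of level $i+1$, each containing at most one vertex of $V_i$. So batch $j$ has at most $\frac12|V_i|4^{j-i}$ edges. The sum over $j$ is at most $|V_i|4^{\lceil i/8\rceil}=|V_i|\varphi(i)^2$.

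By (1), the total is at most

$$32n\alpha_k(n)+8\sum_i|V_i|\varphi(i)^2\ \le\ 32n\alpha_k(n)+640n .$$

This is $O(n\alpha_k(n))$ because $\alpha_k(n)\ge1$.

Each batch can be listed in time proportional to the bound just used for it. For (A), look up the gates of each $C_j(x)$. For (B), append each $x\in V_i$ to a list at the node $C_{j+1}(x)$ of $K$, and output all pairs within each list. A radix sort removes duplicates. ∎

## 6. The query

**Proof of Theorem 1(2).** Let $u\ne v$, and let $P$ be the path from $u$ to $v$ in $T$.

*The top level.* Let $m$ be the largest index such that $P$ meets $V_m$. The path $P$ avoids $V_i$ exactly when $C_i(u)=C_i(v)$. So the LCA of $u$ and $v$ in $K$ has level $m+1$, and one query finds $m$. Clusters are subtrees, so

$$P\subseteq C_{m+1}(u). \tag{4}$$

*The intermediate vertices.* For $j\le m$, let $x_j$ and $y_j$ be the first and last vertices of $P$ in $V_j$. Thus $x_0=u$ and $y_0=v$. We claim that

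$$x_j\text{ is a gate of }C_j(x_i)\qquad\text{for } i\le j\le m. \tag{5}$$

Since $V_j\subseteq V_i$, the vertex $x_j$ does not precede $x_i$. If $x_i=x_j$, the claim holds by definition. Otherwise the part of $P$ from $x_i$ to just before $x_j$ avoids $V_j$. It therefore lies in one gap, and $x_j$ is a neighbour of that gap.

In particular, $x_j$ is one of the at most two gates of $C_j(u)$. If there is a second gate, the path from $v$ to it passes through $x_j$ and then through the gap. So $x_j$ is the gate of $C_j(u)$ nearest to $v$, and we find it in constant time. The same statements hold for $y_j$, with $u$ and $v$ exchanged.

*The output.* Take the path from $0$ to $m$ in $S$, and drop its last node if that node has depth $h+1$. Call the result $0=i_0<i_1<\dots<i_r$, where $r\le h$. Output

$$u=x_{i_0},\ x_{i_1},\ \dots,\ x_{i_r},\ y_{i_r},\ \dots,\ y_{i_1},\ y_{i_0}=v,$$

omitting consecutive repetitions. This takes $O(k)$ time, and the vertices occur in this order along $P$.

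For $1\le t\le r$, (5) shows that $x_{i_{t-1}}$ and $x_{i_t}$ are equal or joined in batch $i_t$. The same holds for $y_{i_{t-1}}$ and $y_{i_t}$. Only the middle pair remains.

- If $i_r=m$, then $x_m=y_m$ by (4) and Lemma 2(c). The path has at most $2h\le k$ edges.
- Otherwise $m$ is a child of $i_r$ of depth $h+1$, so $k$ is odd. By (4), $x_{i_r}$ and $y_{i_r}$ are equal or joined in batch $m$. The path has at most $2h+1=k$ edges.

*Preprocessing.* The query reads only $T$, $K$ and $S$, and only $S$ depends on $k$. For every $k\ge2L$, the tree $S$ is the path $0,1,\dots,L$. So the trees $S$ for all $k$ can be computed in $O(\log^2n)$ time, and the whole data structure is built in $O(n)$ time. ∎

## 7. Other metric spaces

The passage from trees to other metrics is the same as in [KLMS22].

**Corollary 4.** *Let $(X,\delta)$ be an $n$-point metric space. Suppose we are given $\zeta$ weighted trees, each containing $X$ and having $O(n)$ vertices, such that:*

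- *each tree $T$ comes with a map $\pi:V(T)\to X$ that fixes $X$ and satisfies $\delta(\pi(a),\pi(b))\le d_T(a,b)$;*
- *each pair $u,v\in X$ has $d_T(u,v)\le\gamma\,\delta(u,v)$ in some tree $T$.*

*Then for every $k\ge2$ we can build, in $O(\zeta n\alpha_k(n))$ time, a $\gamma$-spanner of $X$ with $O(\zeta n\alpha_k(n))$ edges. A data structure of size $O(\zeta n)$ reports spanner paths of stretch at most $\gamma$, with at most $k$ edges, in $O(k+\zeta)$ time. The time is $O(k)$ if each point $u$ has a designated tree that works for all $v$.*

*Proof.* Apply Theorem 1 to each tree and take the union of the images of the graphs $G_k$ under the maps $\pi$. Since $a_h$ at least doubles at each step, $\alpha_k(O(n))\le\alpha_k(n)+O(1)$.

For a query, use the designated tree if there is one. Otherwise find the tree minimising $d_T(u,v)$ in $O(\zeta)$ time. Return the image of the monotone path, which has weight at most $d_T(u,v)$. ∎

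Theorem 1.2 of [KLMS22] is this reduction applied to the known tree covers of doubling, minor-free and general metrics [MN07, BFN19].

## Appendix. Navigating Solomon's graph

This appendix covers the literal wording of [KLMS22, Theorem 1.1], in which the graph is prescribed. The query is theirs, condensed, and no novelty is claimed for it.

The prescribed graph is the output of the following algorithm [Sol13], which runs in $O(n\alpha_k(n))$ time. A call has a tree $T'$ whose paths are monotone in $T$, a set $R$ of required vertices, and a hop bound $\kappa$. The tree is pruned so that $|V(T')|\le2|R|$. The first call is $(T,V(T),k)$.

If $|R|\le\kappa+1$, the call is a *base call*. It outputs $T'$ and at most one shortcut, and these contain monotone paths of at most $\kappa$ edges between all pairs in $R$. Any other call spends linear time choosing a set $X\subseteq V(T')$, and then does the following.

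- It joins each required vertex in a component of $T'-X$ to all neighbours of that component.
- It recurses with bound $\kappa$ on each component and its required vertices.
- It connects $X$. If $\kappa=2$, then $|X|=1$. If $\kappa=3$, it makes $X$ a clique. If $\kappa\ge4$, it calls $(T',X,\kappa-2)$.

**Preprocessing.** Cut the recursion tree wherever the bound drops. In each resulting piece, attach each required vertex of the piece's root call as a leaf below the last call of the piece that requires it.

With each non-base call, store the tree $Q$ obtained from $T'$ by contracting every component of $T'-X$. Each child of the call within its piece is a component or a vertex of $X$, and points to the corresponding node of $Q$. If $\kappa\ge4$, each vertex of $X$ also points to its leaf in the piece rooted at $(T',X,\kappa-2)$. Preprocess all these trees for ancestor queries. This multiplies the running time by a constant.

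**Query.** Given distinct leaves $u,v$ of a piece, find their LCA. If it is a base call, walk the $u$–$v$ path of $T'$, using the shortcut if both its ends lie on that path. This takes $O(\kappa)$ time.

Otherwise, two level ancestor queries give the children of the call towards $u$ and $v$, and hence two distinct nodes of $Q$. Let $x$ and $y$ be the first and last vertices of $X$ on the path of $Q$ between these nodes. No two component nodes are adjacent, so $x$ and $y$ are within one step of the respective ends. Each step takes constant time: the step from $a$ towards $b$ is a level ancestor of $b$ if $a$ is an ancestor of $b$, and is the parent of $a$ otherwise.

Output $u$, then a path from $x$ to $y$, then $v$, omitting repetitions. By construction, $u$ is equal or adjacent to $x$, and $v$ is equal or adjacent to $y$. The middle path is trivial if $x=y$, which always holds for $\kappa=2$. Otherwise it is one edge for $\kappa=3$, and is found recursively with bound $\kappa-2$ for $\kappa\ge4$. By induction, the output is monotone, has at most $\kappa$ edges, and is found in $O(\kappa)$ time. ∎
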